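\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Pro}[Theo]{Proposition}
\newtheorem*{InTheo}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Ex}[Theo]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Theo]{Remark}
\newtheorem{Not}[Theo]{Notation}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator\Ann{Ann}
\DeclareMathOperator\End{End}

\title{The dimension of the intermediate Galois closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an algebra of dimension $n$ over a field. Alberto Gioia constructed
the $m$-closures $A^{(m)}$, showed that they are non-zero for $m\leq n$, and
asked whether their dimension can be less than $n(n-1)\cdots(n-m+1)$. We prove
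that it cannot if $m=2$ or $n\geq(4m)^{18}$, and in these cases we find all
algebras for which equality holds. For arbitrary $m$ we prove the bound up to a
factor $2^m$. We also determine the algebras over any ring whose closures are
all locally free of the expected rank.
\end{abstract}

\maketitle

\section{Introduction}

Consider a separable field extension $K\to L$ of degree $n$ with Galois group
$S_n$. Any $m$ of the conjugates of $L$ generate a field of degree
\[
(n)_m=n(n-1)\cdots(n-m+1)
\]
over $K$, and for $m=n$ this field is the Galois closure.

Now let $A$ be a locally free algebra of rank $n$ over a ring $R$. Manjul
Bhargava and Matthew Satriano \cite{BS} gave an analogue $G(A/R)$ of the Galois
closure. Alberto Gioia \cite{Gio} constructed analogues $A^{(m)}$ of the
intermediate fields, with $A^{(n)}=G(A/R)$, and proved a formula for the
closures of a product. He showed that $A^{(m)}$ has the \emph{expected rank}
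$(n)_m$ if $A$ is \'etale or monogenic. For an arbitrary algebra over a field,
he deduced from the product formula that $A^{(m)}\neq0$ when $m\leq n$
\cite[Proposition 4.16]{Gio}. He asked whether $\dim A^{(m)}$ can be less than
$(n)_m$ \cite[Remark 7.5]{Gio}; the case $m=n$ goes back to
\cite[Question 3]{BS}.

If $A$ is smoothable, that is, a limit of \'etale algebras, then
$\dim A^{(m)}\geq(n)_m$ by semicontinuity. This covers $n\leq7$ in
characteristic different from $2$ and $3$ \cite{CEVV}, but non-smoothable
algebras exist in higher dimension \cite{Iar,CEVV}. Bhargava and Satriano
identified the algebra whose Galois closure is largest, and their construction
has since been extended by Owen Biesel \cite{Bie}, by Wei Ho and Satriano
\cite{HS}, and by Satriano and Andrew Staal \cite{SS}. We know of no earlier
lower bound close to $(n)_m$ that applies to all algebras.

In this paper we prove the sharp bound for each $m$ and all but finitely many
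$n$. Call a finite $K$-algebra \emph{mild} if, over an algebraic closure
$\overline K$, each of its local factors is isomorphic to some
$\overline K[x]/(x^d)$ or to $\overline K[x,y]/(x,y)^2$.

\begin{InTheo}[Theorem \ref{main}]
Let $A$ be an algebra of dimension $n$ over any field, and let $m\geq2$. If
$m=2$ or $n\geq(4m)^{18}$, then $\dim A^{(m)}\geq(n)_m$, with equality if and
only if $A$ is mild.
\end{InTheo}

It follows that the closures of an algebra of rank $n$ over a ring are all
locally free of the expected rank if and only if its fibres are mild (Corollary
\ref{flat}). This contains the \'etale and monogenic cases of \cite{Gio} and the
cubic case of \cite{BS}, and shows exactly how far they extend.

We do not settle the question for $3\leq m\leq n<(4m)^{18}$, so in particular it
remains open for the Galois closure. Without any restriction on $m$ and $n$ we
prove
\[
\dim A^{(m)}\geq2^{-m}(n)_m,\qquad \dim G(A/K)\geq(e/4)^n\,n!.
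\]
We also prove $\dim G(A/K)>n!$ for a large family of algebras, most of which are
not smoothable.

Section \ref{sec-prelim} lists the known results we use, and Section
\ref{sec-rel} describes the relations defining $A^{(m)}$ for local $A$. The
bounds valid for all $m$ are in Section \ref{sec-all}. In Section \ref{sec-red}
we give two ways of replacing an algebra by smaller ones. The $2$-closure is
studied in Section \ref{sec-two}, and the algebras to which neither reduction
applies in Section \ref{sec-thin}. The main theorem is proved in Section
\ref{sec-main}, and Section \ref{sec-ex} contains examples.

\section{Preliminaries}\label{sec-prelim}

This section fixes notation and recalls known facts. Rings and algebras are
commutative with identity, and ``of rank $n$'' means finitely generated
projective of constant rank $n$.

\begin{Def}[\cite{Gio}]
Let $A$ be an $R$-algebra of rank $n$. The \emph{$m$-closure} $A^{(m)}$ is the
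universal $R$-algebra with $R$-algebra maps
$\alpha_1,\ldots,\alpha_m\colon A\to A^{(m)}$ such that, for every $R\to R'$ and
$a\in A\otimes_RR'$, the polynomial $\prod_i(X-\alpha_i(a))$ divides the
characteristic polynomial $P_a(X)$ in $(A^{(m)}\otimes_RR')[X]$.
\end{Def}

\begin{Theo}\label{known}
Let $A$ be an $R$-algebra of rank $n$.
\begin{enumerate}
\item The $m$-closure exists, commutes with base change, and is the quotient of
$A^{\otimes m}$ by a finitely generated ideal. If $A$ is free, this ideal is
generated by the coefficients of the remainder in the division above, for $a$
the generic element of $A$. We have $A^{(0)}=R$, $A^{(1)}=A$,
$A^{(n-1)}\cong A^{(n)}\cong G(A/R)$, and $A^{(m)}=0$ for $m>n$.
\item If $A=A_1\times A_2$, with $A_1$ and $A_2$ of constant rank, then
\[
A^{(m)}\cong\prod_{k=0}^m\big(A_1^{(k)}\otimes_RA_2^{(m-k)}\big)^{\binom mk}.
\]
\item If $A=R[x]/(f)$ with $f$ monic, or if $n\leq3$, then $A^{(m)}$ has rank
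$(n)_m$.
\end{enumerate}
\end{Theo}
\begin{proof}
See \cite[Section 3, Theorem 4.4, Corollary 6.8]{Gio}. The case $n\leq3$ follows
from (1) and \cite[Theorem 5]{BS}.
\end{proof}

From now on $K$ is an algebraically closed field, and algebras are finite
$K$-algebras unless another base is mentioned. Such an algebra is a product of
local ones. For a local algebra $A$ we write $\m$ for the maximal ideal and put
$H(i)=\dim\m^i/\m^{i+1}$. Note that $A$ is mild if and only if
$\dim A/\m^3\leq3$.

\begin{Not}
For an algebra $A$ put
\[
E_A(T)=\sum_{k\geq0}\dim A^{(k)}\,\frac{T^k}{k!}.
\]
By Theorem \ref{known} we have $E_{A\times B}=E_AE_B$, and $E_A=(1+T)^n$ if $A$
is mild of dimension $n$. For the zero algebra $E_0=1$. The integer $m$ being
fixed, we write $P\succeq Q$ if the coefficients of $1,T,\ldots,T^m$ in $P-Q$
are non-negative. This relation is preserved under multiplication by a series
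with non-negative coefficients.
\end{Not}

\begin{Rem}\label{semicont}
Let $\mathcal A$ be a $K[t]$-algebra of rank $n$, with fibres
$\mathcal A_\lambda$. Each $\mathcal A^{(k)}$ is a finitely generated
$K[t]$-module with fibres $\mathcal A_\lambda^{(k)}$. Hence
$E_{\mathcal A_0}\succeq E_{\mathcal A_\lambda}$ for all but finitely many
$\lambda\in K$.
\end{Rem}

We will use the following special case of the theorem of Eakin and Sathaye
\cite{ES}; see also \cite{Cav}.

\begin{Theo}\label{ES}
Let $A$ be local and $r\geq1$. If $H(r)\leq r$, then $\m^r=x\m^{r-1}$ for some
$x\in\m$.
\end{Theo}

\begin{Rem}\label{jordan}
Let $x$ be a nilpotent endomorphism of a finite-dimensional vector space $V$.
The $K[x]$-module $V$ is isomorphic to its dual, and every subquotient $W$ of it
satisfies $\dim W/xW\leq\dim V/xV$. If $V$ is cyclic, then the kernel of
$x\otimes1-1\otimes x$ on $V\otimes V$ has dimension $\dim V$.

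Suppose that $V$ is an ideal of dimension $c$ in an algebra $B$, and is cyclic
for multiplication by a nilpotent $x\in B$. Then the action of $B$ gives a
surjective algebra map $B\to\End_{K[x]}(V)\cong K[z]/(z^c)$ sending $x$ to $z$.
\end{Rem}

\section{Relations in the local case}\label{sec-rel}

In this section $A$ is local of dimension $n$. For $y\in A$ we write
$y_1,\ldots,y_k$ for the images of $y$ under the natural maps
$A\to A^{\otimes k}$. For $S\subseteq\{1,\ldots,k\}$ define $h_j(y_S)$ by
\[
\prod_{a\in S}(1-Ty_a)^{-1}=\sum_{j\geq0}h_j(y_S)T^j.
\]
Let $J_k(A)$ be the kernel of $A^{\otimes k}\to A^{(k)}$.

\begin{Lem}\label{gens}
The ideal $J_k(A)$ is generated by the $h_j(y_1,\ldots,y_k)$ with $y\in\m$ and
$j>n-k$.
\end{Lem}
\begin{proof}
As $K$ is infinite, the coefficients of a polynomial and its values at
$K$-points span the same space. So $J_k(A)$ is the smallest ideal modulo which
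$\prod_a(X-y_a)$ divides $P_y(X)$ for all $y\in A$. Translating $X$, we need
only consider $y\in\m$, and then $P_y=X^n$. Reversing the polynomials, the
condition says that $\prod_a(1-Ty_a)^{-1}$ has no term of degree greater than
$n-k$.
\end{proof}

Essentially the same generators appear in \cite[Section 7]{Gio}. The next two
lemmas show that these relations are concentrated near the diagonals.

\begin{Lem}\label{vander}
For every $x\in A$, the element $\Delta(x)=\prod_{a<a'}(x_{a'}-x_a)$ annihilates
$J_k(A)$.
\end{Lem}
\begin{proof}
The antisymmetrization map $\bigwedge^kA\to A^{\otimes k}$ sends
$\xi=1\wedge x\wedge\cdots\wedge x^{k-1}$ to $\Delta(x)$, so we may assume
$k\leq n$. Let $y\in\m$ and let $g$ be multiplication by $(1-Ty)^{-1}$ on
$A[T]$. The antisymmetrization of $(\bigwedge^kg)(\xi)$ is
$\sum_jh_j(y_1,\ldots,y_k)\Delta(x)T^j$. The matrix of $g^{-1}$ has determinant
$1$ and entries of degree at most $1$. By Jacobi's identity the minors of size
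$k$ of $g$ are, up to sign, minors of size $n-k$ of $g^{-1}$. So they have
degree at most $n-k$, and Lemma \ref{gens} applies.
\end{proof}

By a \emph{pair} we mean a subset of $\{1,\ldots,k\}$ with two elements.

\begin{Lem}\label{graph}
Let $y_1,\ldots,y_k$ be elements of a ring with $y_a^d=0$ for all $a$, and let
$p$ be a pair. For non-empty $S$, let $I_S$ be the ideal generated by the
$h_j(y_S)$ with $j>d-\#S$, and let $D_S$ be the product of the $y_a-y_{a'}$ over
the pairs $\{a,a'\}\subseteq S$ different from $p$. Then $D_SI_S\subseteq I_p$
if $p\subseteq S$, and $D_SI_S=0$ otherwise.
\end{Lem}
\begin{proof}
This is clear if $\#S=1$ or $S=p$. Otherwise $S$ contains a pair
$\{a,a'\}\neq p$. The identity
\[
(y_a-y_{a'})h_j(y_S)=h_{j+1}(y_{S\setminus\{a'\}})-h_{j+1}(y_{S\setminus\{a\}})
\]
gives $(y_a-y_{a'})I_S\subseteq I_{S\setminus\{a\}}+I_{S\setminus\{a'\}}$. The
product of the other factors of $D_S$ is a multiple of both
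$D_{S\setminus\{a\}}$ and $D_{S\setminus\{a'\}}$, so we conclude by induction.
\end{proof}

To estimate annihilators, note that for endomorphisms $f,g$ of a vector space
\begin{equation}\label{subadd}
\dim\ker(fg)\leq\dim\ker f+\dim\ker g.
\end{equation}

\begin{Lem}\label{count}
Let $x\in\m$ satisfy $\dim A/xA\leq b$. Take $r$ linearly independent linear
forms in $k$ variables, and let $l_1,\ldots,l_r\in A^{\otimes k}$ be their
values at $(x_1,\ldots,x_k)$. Then
$\dim\Ann(l_1,\ldots,l_r)\leq b^rn^{k-r}$. Moreover
$\dim J_k(A)\leq\binom k2bn^{k-1}$.
\end{Lem}
\begin{proof}
The $K[x_1,\ldots,x_k]$-module $A^{\otimes k}$ is self-dual, so the annihilator
has the same dimension as $A^{\otimes k}/(l_1,\ldots,l_r)$. After renumbering,
$x_1,\ldots,x_r$ are linear combinations of $x_{r+1},\ldots,x_k$ in this
quotient. Write $A=K[x]W$ with $\dim W\leq b$. Then
$W^{\otimes r}\otimes A^{\otimes(k-r)}$ maps onto the quotient, which proves the
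first claim. The second follows from the case $r=1$, Lemma \ref{vander} and
\eqref{subadd}.
\end{proof}

\section{Bounds for all closures}\label{sec-all}

The results of this section are independent of the main theorem. We write
$\Gamma^k$ for the algebra of $S_k$-invariants in $A^{\otimes k}$. It has
dimension $\binom{n+k-1}{k}$ and, $K$ being infinite, it is spanned by the
tensors $a^{\otimes k}$. The idea of describing closures through these algebras
is due to Daniel Ferrand \cite{Fer}; see also \cite{Bie}.

\begin{Theo}\label{uniform}
Let $A$ be an algebra of dimension $n$ over any field. Then
$\dim A^{(m)}\geq2^{-m}(n)_m$ for all $m\leq n$, and
$\dim A^{(n)}\geq(e/4)^nn!$.
\end{Theo}
\begin{proof}
By base change and the product formula, we may assume that the field is
algebraically closed and $A$ is local. Then $\Gamma^n$ is local; call its
maximal ideal $\n$. The subalgebra $M=A^{\otimes m}\otimes\Gamma^{n-m}$ of
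$A^{\otimes n}$ contains $\Gamma^n$. Put $C=M/\n M$.

For $y\in\m$, the polynomial $Q_y=\prod_{a>m}(X-y_a)$ lies in $M[X]$, and
$Q_y\prod_{a\leq m}(X-y_a)=X^n$ in $C[X]$. So $A^{\otimes m}\to C$ factors
through $A^{(m)}$. By uniqueness of division, its image contains the
coefficients of $Q_y$. The values
$Q_y(\lambda)=1\otimes(\lambda-y)^{\otimes(n-m)}$, for $\lambda\in K$ and
$y\in\m$, span $1\otimes\Gamma^{n-m}$. Hence $A^{(m)}\to C$ is surjective.

By Nakayama's lemma the $\Gamma^n$-module $M$ is generated by $\dim C$ elements.
Therefore
\[
\dim A^{(m)}\geq\frac{\dim M}{\dim\Gamma^n}
=\frac{n^m\binom{2n-m-1}{n-m}}{\binom{2n-1}{n}}
=(n)_m\prod_{j=1}^m\frac{n}{2n-j}\geq2^{-m}(n)_m.
\]
For $m=n$ the bound is $2n^n/\binom{2n}{n}$. This exceeds $(e/4)^nn!$ because
$\binom{2n}{n}\leq4^n/\sqrt{\pi n}$, $n!\leq e\sqrt n\,(n/e)^n$ and
$2\sqrt\pi>e$.
\end{proof}

A grading can improve this argument enough to pass $n!$. The algebras in the
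next proposition depend on about $2n^3/27$ parameters, whereas the smoothable
ones depend on at most $n^2$ (see \cite{Poo}).

\begin{Pro}\label{cube}
If $A$ is local of dimension $n\geq5000$ and $\m^3=0$, then
$\dim G(A/K)\geq(0.39\,n)^n>n!$.
\end{Pro}
\begin{proof}
A complement of $\m^2$ in $\m$ defines a grading on $A$. Write $F_V$ for the
Hilbert series of a graded space $V$, so that $F_A=1+dt+d't^2$ with $d+d'=n-1$.
Take $C$ as above, with $m=n$. Coefficient by coefficient we have
\[
F_C\leq F_A^n\leq F_CF_{\Gamma^n},\qquad
F_{\Gamma^n}\leq(1-t)^{-d}(1-t^2)^{-d'}.
\]
The Cauchy--Schwarz inequality gives $F_C(t)^2\leq F_C(1)F_C(t^2)$. So for
$0<t<1$
\[
\dim C\geq\big(F_A(t)^2/F_A(t^2)\big)^n(1-t)^{2d}(1-t^2)^{2d'}.
\]
Take $t=1/4$ and put $\theta=d/(n-1)$. Then $F_A(t)\geq n(1+3\theta)/16$ and
$F_A(t^2)\leq(n+255)(1+15\theta)/256$, whence
\[
(\dim C)^{1/n}\geq\frac{n^2}{n+255}\cdot\frac{(1+3\theta)^2}{1+15\theta}\cdot
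\Big[\Big(\frac9{16}\Big)^{\theta}\Big(\frac{225}{256}\Big)^{1-\theta}\Big].
\]
The last two factors are at least $16/25$ and $45/64$ if $\theta\leq1/2$, and at
least $25/34$ and $9/16$ if $\theta\geq1/2$. In both cases their product exceeds
$0.41$. For $n\geq5000$ we have $0.41\,n/(n+255)\geq0.39$ and
$(0.39\,e)^n>e\sqrt n$, and the result follows.
\end{proof}

\section{Two reductions}\label{sec-red}

For the rest of the paper fix $m\geq2$ and put $b=4m^2$. In this section $A$ is
local of dimension $n$. The first reduction is a deformation. It is a
coordinate-free variant of the ray families of Casnati, Jelisiejew and Notari
\cite{CJN}.

\begin{Def}
A \emph{tail} of $A$ consists of an algebra $C=K[z]/(z^c)$, an algebra map
$\rho\colon A\to C$, and an $A$-linear map $\psi\colon C\to\m^3$, such that
$\rho\psi$ is multiplication by a non-zero element of $C$.
\end{Def}

\begin{Lem}\label{tail}
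If $A$ has a tail, then there is a non-local algebra $A'$ of dimension $n$,
having $A/\m^3$ as a quotient, with $E_A\succeq E_{A'}$. If $A$ is not mild,
neither is $A'$.
\end{Lem}
\begin{proof}
Let $\rho\psi$ be multiplication by $w\in K[z]$, where $w\neq0$ and $\deg w<c$.
Let $R$ be the ring of all $(a,f)\in A\times K[z]$ with $\rho(a)=f\bmod z^c$.
Extend $\psi$ to a $K[t]$-linear map $K[z,t]\to A[t]$ through $C[t]$, and put
\[
I=\{(t\psi(g),\,(z^c+tw)g)\mid g\in K[z,t]\}.
\]
This set lies in $R[t]$ by the choice of $w$. It is an ideal because
$a\psi(g)=\psi(fg)$ for $(a,f)\in R$. Since $z^c+tw$ is monic in $z$, the
$K[t]$-module $R[t]$ is the direct sum of $I$ and
$\{(a,f)\mid\deg_zf<c\}\cong A[t]$. So $\mathcal A=R[t]/I$ has rank $n$ over
$K[t]$, and $\mathcal A_0\cong A$.

By Remark \ref{semicont} there is $\lambda\neq0$ such that
$A'=\mathcal A_\lambda$ satisfies $E_A\succeq E_{A'}$. The first projection
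induces a surjection $A'\to A/\m^3$. The polynomial $z^c+\lambda w$ has a root
$\zeta\neq0$, and $(a,f)\mapsto f(\zeta)$ induces a map $A'\to K$. The class of
$(0,z^c)$ is sent to zero by the first map and to a unit by the second, so $A'$
is not local. Finally, if $\dim A/\m^3>3$, then the local factor of $A'$ mapping
onto $A/\m^3$ is not mild.
\end{proof}

The second reduction replaces the product formula by an inequality that needs no
idempotent. For $f=0$ it gives \cite[Proposition 7.8]{Gio}.

\begin{Pro}\label{prodineq}
Let $f\in\m$ and $v\geq1$ satisfy $\m^v\subseteq fA$ and $\dim A/fA\geq mv$. Put
$A'=A/\Ann(f)$ and $n'=\dim A'<n$. Then
\[
E_A\succeq E_{A'}\,e^{(n-n')T}.
\]
\end{Pro}
\begin{proof}
Let $k\leq m$ and $y\in\m$. Write
$(1-Ty)^{-1}=P(T)+T^vy^v(1-Ty)^{-1}$ with $\deg P\leq v-1$, and expand
$\prod_a(1-Ty_a)^{-1}$. For $j>n-k$, this expresses $h_j(y_1,\ldots,y_k)$ as a
sum of multiples of elements $h_{j'}(y_S)\prod_{a\in S}y_a^v$ with
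\[
j'\geq j-(v-1)(k-\#S)-v\,\#S>n-vk-\#S\geq n'-\#S.
\]
Here we used $n-n'=\dim A/fA$. The terms with $S$ empty vanish, since then
$j'>0$.

Identify the $A$-module $A'$ with $fA$, and write $J_S(A')$ for the copy of
$J_{\#S}(A')$ in the tensor positions $S$. As $y^v\in fA$, Lemma \ref{gens} gives
\[
J_k(A)\subseteq\sum_{S\neq\varnothing}J_S(A')\otimes A^{\otimes S^c},
\]
where $S^c$ is the complement of $S$. Choose a subspace $W$ with
$A=fA\oplus W$. For $S\subseteq S'$, the definition of the closures gives
$J_S(A')\otimes A'^{\otimes(S'\setminus S)}\subseteq J_{S'}(A')$. Hence $J_k(A)$
is contained in $\bigoplus_SJ_S(A')\otimes W^{\otimes S^c}$, and
\[
\dim A^{(k)}\geq\sum_{i=0}^k\binom ki\dim A'^{(i)}\,(n-n')^{k-i}.\qedhere
\]
\end{proof}

\begin{Def}
A local algebra $A$ is \emph{thin} if $\dim A/xA\leq b$ for some $x\in\m$.
\end{Def}

\begin{Lem}\label{notthin}
If $A$ is not thin, then there exist $f$ and $v$ as in Proposition
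\ref{prodineq}.
\end{Lem}
\begin{proof}
Let $r\geq1$ be minimal with $H(r)\leq r$, and choose $x$ as in Theorem
\ref{ES}. If $r\leq4m$, take $f=x$ and $v=r$; then $\dim A/fA>b\geq mv$. If
$r>4m$, take $f=x^r$ and $v=2r$. Then $\m^v=f\m^r$ and
\[
\dim A/fA\geq\sum_{i<r}H(i)\geq r(r+1)/2\geq mv.\qedhere
\]
\end{proof}

\section{The $2$-closure}\label{sec-two}

For $m=2$ we can prove more than the expected bound. The excess will also be
needed for larger $m$.

\begin{Pro}\label{two}
Let $A$ be local of dimension $n$ and not mild. Let $s$ be maximal with
$\m^s\neq0$, and put $c=n-1-s$. Then $c\geq1$ and
\[
\dim A^{(2)}\geq n(n-1)+c.
\]
If $A$ has no tail, then $c\geq n/7$, and so $\dim J_2(A)\leq6n/7$.
\end{Pro}
\begin{proof}
We have $c=\sum_{i=1}^s(H(i)-1)$. Since $A$ is not mild, $c\geq1$ and $n\geq4$.
We must show that $J=J_2(A)$ has dimension at most $n-c$.

The ideal $J$ is generated by the sums $\sum_{i+i'=j}y^i\otimes y^{i'}$ with
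$y\in\m$ and $j\geq n-1$. In a non-zero term both exponents are at most $s$,
hence at least $c$. Thus $J\subseteq\m^c\otimes\m^c$. If $c>s$, then $J=0$ and
$n\leq2c$, and we are done. So assume $c\leq s$. By Lemma \ref{vander}, the
elements $a\otimes1$ and $1\otimes a$ act in the same way on $J$. As the
generators are symmetric tensors, all elements of $J$ are symmetric.

By Theorem \ref{ES}, if $i\geq1$ and $H(i)\leq1$, then $H(i+1)\leq1$. The
formula for $c$ now shows that $H(c+1)\leq1$ and $H(c)\leq2$. Choose $x\in\m$
with $\m^{c+1}=x\m^c$. The $K[x]$-module $\m^c$ has at most two generators, and
$x\m^c$ is cyclic of dimension $s-c$. Hence $\m^c=U$ or $\m^c=U\oplus Kw$, where
$U$ is cyclic of dimension $s-c+1=n-2c$, and where $xw=0$ and $w\notin\m^{c+1}$.

Consider the symmetric tensors in $\m^c\otimes\m^c$ killed by $x_1-x_2$. The
summand $U\otimes U$ contributes at most $n-2c$ dimensions. If $w$ is present,
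then $(U\otimes w)\oplus(w\otimes U)$ and $K(w\otimes w)$ contribute one each.
So $\dim J\leq n-2c+2$, which suffices for $c\geq2$. If $c=1$, then
$w\otimes w\notin J$: it has non-zero image in $(A/\m^2)^{\otimes2}$, whereas
$J$ maps to zero there because $n-1\geq3$. So $\dim J\leq n-1$ in this case.

Finally, suppose $s\geq2c+4$. Then the ideal $V=\m^{c+2}\subseteq\m^3$ is cyclic
over $K[x]$ and $V^2\neq0$, so a generator $u$ satisfies $u^2\neq0$. Let
$\rho\colon A\to K[z]/(z^{\dim V})$ be as in Remark \ref{jordan}, and put
$\psi(g)=g(x)u$. Then $\rho\psi$ is multiplication by $\rho(u)\neq0$, so $A$ has
a tail. If there is no tail, we therefore have $n=s+c+1\leq3c+4\leq7c$.
\end{proof}

\section{Thin algebras}\label{sec-thin}

The expected dimension of $J_k(A)$ is about $\binom k2n^{k-1}$. We are going to
show that a large thin algebra without a tail has at most half as many
relations (Proposition \ref{thin}).

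A thin algebra resembles a truncation of a curve singularity, and we resolve it
approximately by blowing up. The following lemma is a finite-dimensional
substitute for the blow-up of a one-dimensional local ring, for which see
\cite{Lip}.

\begin{Lem}\label{blowup}
Let $B$ be a local algebra with maximal ideal $\n$, and let $z\in\n$ satisfy
$\n^{b+1}=z\n^b$. Then the $B$-module $B'=\n^b/(\n^b\cap\Ann\n^{3b})$ is a
$B$-algebra, possibly zero, with the following properties.
\begin{enumerate}
\item The kernel and cokernel of $B\to B'$ are killed by $\n^{4b}$.
\item We have $\n B'=zB'$ and $\dim B'/zB'\leq\dim\n^b/\n^{b+1}$.
\end{enumerate}
\end{Lem}
\begin{proof}
For all $j\geq0$ we have $\n^{b+j}=z^j\n^b$. In particular $Z=\Ann\n^{3b}$
contains $\Ann z^{2b}$. Given $u,u'\in\n^b$, write $uu'=z^bw$ with $w\in\n^b$,
and define their product to be the class of $w$. This class does not depend on
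the choice of $w$. If $u\in Z$, then $w\n^{3b}=uu'\n^{2b}=0$. So we obtain a
commutative $B$-bilinear product on $B'$, with identity $z^b$. Representatives
of the two products of $u,u',u''$ both give $uu'u''$ when multiplied by
$z^{2b}$, so the product is associative.

The structure map is $a\mapsto az^b$. Its kernel is $\Ann\n^{4b}$, and its
cokernel is killed by $\n^b$ because $\n^{2b}\subseteq z^bB$. Part (2) follows
from $\n^{b+1}=z\n^b$.
\end{proof}

\begin{Lem}\label{resolve}
Let $B$ be a local algebra with maximal ideal $\n$. Suppose that
$\dim B/zB\leq\beta\leq b$ for some $z\in\n$, and let $N\geq1$. Then there are
local $B$-algebras $B_1,\ldots,B_q$, with $q\geq0$, and nilpotent elements
$z_{(i)}\in B_i$, such that:
\begin{enumerate}
\item the $B$-module $\widetilde B=\prod_iB_i$ is a subquotient of $B$;
\item the kernel and cokernel of $B\to\widetilde B$ are killed by
$\n^{4b\beta N}$;
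\item the image of $\n$ in $B_i$ lies in $z_{(i)}K[z_{(i)}]+z_{(i)}^NB_i$.
\end{enumerate}
\end{Lem}
\begin{proof}
We use induction on $\beta$; the case $\beta=0$ cannot occur. By Remark
\ref{jordan} we have $\dim\n^b/z\n^b\leq\beta$. We perform the following step.

If $\n^{b+1}=z\n^b$, apply Lemma \ref{blowup} with $z$, so that
$\dim B'/zB'\leq\beta$. Call the step \emph{stationary} if $B'$ is local. If
$B'$ is not local, then $z$ generates an ideal of codimension at most $\beta-1$
in each local factor.

If $\n^{b+1}\neq z\n^b$, then $\dim\n^b/\n^{b+1}\leq\beta-1$. By Theorem
\ref{ES} there is $z'\in\n$ with $\n^{b+1}=z'\n^b$, and we apply Lemma
\ref{blowup} with $z'$. Now $z'$ generates an ideal of codimension at most
$\beta-1$ in each local factor of $B'$.

After a stationary step, repeat the procedure with $B'$ and the same $z$.
Suppose that the first $N$ steps are stationary. In each of them the old maximal
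ideal maps into $zB'=Kz+z\n'$, where $\n'$ is the new maximal ideal. So the
algebra reached after $N$ steps satisfies (3), and we take it as
$\widetilde B$. Otherwise, after at most $N$ steps, the induction hypothesis
applies to every local factor, and we take the product of the resulting
algebras. In both cases (1) and (3) hold. The exponents in (2) add under
composition, and $4bN+4b(\beta-1)N=4b\beta N$.
\end{proof}

\begin{Pro}\label{thin}
Let $A$ be thin, without a tail, and of dimension $n\geq(4m)^{15}$. Then for
$2\leq k\leq m$ we have
\[
\dim J_k(A)\leq\frac12\binom k2n^{k-1}.
\]
\end{Pro}
\begin{proof}
We first attach to each branch of $A$ an ideal of relations in two tensor
positions, and we use the absence of tails to bound these ideals. Then we show
that they account for $J=J_k(A)$ up to a small error.

Choose $x\in\m$ with $\dim A/xA\leq b$, and put
\[
N=24b^2m^2,\qquad v=4b^2N,\qquad \ell=2\lceil n/N\rceil\leq4n/N.
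\]
Lemma \ref{resolve} with $\beta=b$ gives
$\pi\colon A\to\widetilde A=\prod_{i=1}^qB_i$, with kernel and cokernel killed
by $x^v$. Since $\widetilde A$ is a subquotient of $A$, the dimensions $d_i$ of
the $B_i$ have sum at most $n$, and $\dim\widetilde A/x\widetilde A\leq b$. In
particular $q\leq b$. When $i$ is fixed we write $B,z,d$ for
$B_i,z_{(i)},d_i$.

\emph{Step 1.} Call $y\in B$ \emph{transversal} if $y\in P(z)+z^NB$ for some
polynomial $P$ with $P(0)=0$ and $P'(0)\neq0$. Such a $y$ is a unit times $z$.
Let $\mathfrak t_i\subseteq B\otimes B$ be the ideal generated by the
$h_j(y_1,y_2)$ with $y$ transversal and $j\geq d-1$. Let $L$ be minimal with
$z^L=0$, and put $c_i=\max(0,2L-d)$. We claim that
$\dim\mathfrak t_i\leq c_i$.

In a non-zero term of $h_j(y_1,y_2)$ both exponents are at most $L-1$, hence at
least $d-L$. So $\mathfrak t_i\subseteq U\otimes U$, where $U=z^{d-L}B$. If
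$c_i=0$, then $U=0$. Otherwise $U$ is cyclic over $K[z]$, generated by
$z^{d-L}$, and of dimension $c_i$; indeed, apart from one Jordan block of size
$L$, the blocks of $z$ on $B$ have size at most $d-L$. Thus $B$ acts on $U$
through a surjection $\rho\colon B\to C=K[z]/(z^{c_i})$. It follows that
$y_1-y_2$ acts on $U\otimes U$ as a unit times $z_1-z_2$. Since
$(y_1-y_2)h_j(y_1,y_2)=y_1^{j+1}-y_2^{j+1}=0$, the ideal $\mathfrak t_i$ is
killed by $z_1-z_2$. The claim follows from Remark \ref{jordan}.

\emph{Step 2.} We claim that $\tau=\sum_ic_i$ satisfies
\begin{equation}\label{tau}
\tau\leq n/3+4b^2v/3.
\end{equation}
For $u\in\widetilde A$ choose $a\in A$ with $\pi(a)=x^vu$, and put
$\sigma(u)=x^va$. This is a well-defined $A$-linear map
$\sigma\colon\widetilde A\to\m^3$, and $\pi\sigma$ is multiplication by
$x^{2v}$.

Fix $i$ with $c_i>0$, and write $\rho$ also for the composite $A\to B\to C$. The
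map $\psi\colon C\to\m^3$ given by $\psi(g)=\sigma(g(z)z^{d-L})$ is $A$-linear,
and $\rho\psi$ is multiplication by $\rho(x)^{2v}z^{d-L}$. As $A$ has no tail,
this element is zero. But $\dim C/\rho(x)C\leq b$, so $\rho(x)$ divides $z^b$ in
$C$. Hence
\[
c_i\leq2bv+d-L=2bv+(d-c_i)/2.
\]
That is, $c_i\leq d_i/3+4bv/3$. Summing over $i$ gives \eqref{tau}.

\emph{Step 3.} For each pair $p$ define elements of $A^{\otimes k}$ by
\[
f_p=\prod_{a<a',\ \{a,a'\}\neq p}(x_a-x_{a'})^\ell,\qquad
g_p=(x_1\cdots x_k)^vf_p.
\]
We claim that
\begin{equation}\label{gp}
\dim g_pJ\leq\tau n^{k-2}.
\end{equation}
Let $\mathfrak T_p\subseteq\widetilde A^{\otimes k}$ be the ideal with
$\bigoplus_i\mathfrak t_i$ in the positions $p$ and $\widetilde A$ in the other
positions. Its dimension is at most $\tau n^{k-2}$. The element
$(x_1\cdots x_k)^v$ kills the kernel of $\pi^{\otimes k}$. So it suffices to
show that $\pi^{\otimes k}$ sends $f_ph_j(y_1,\ldots,y_k)$ into $\mathfrak T_p$,
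for $y\in\m$ and $j>n-k$.

We check this in each factor $\bigotimes_iB_i^{\otimes S_i}$ of
$\widetilde A^{\otimes k}$, where the $S_i$ partition $\{1,\ldots,k\}$ and we
omit the $i$ with $S_i$ empty. There $h_j$ is a sum of products
$\prod_ih_{j_i}(y_{S_i})$ with
\[
\sum_ij_i=j>n-k\geq\sum_i(d_i-\#S_i).
\]
In each product, some $i$ has $j_i>d_i-\#S_i$. So it is enough to show that
$f_ph_{j_i}(y_{S_i})\in\mathfrak T_p$ for such $i$ and $j_i$, and for all
$y\in zK[z]+z^NB$. This expression is polynomial in $y$, and $y+\lambda z$ is
transversal for all but at most one $\lambda\in K$. We may therefore assume that
$y$ is transversal.

Let $\{a,a'\}\subseteq S_i$ be a pair. Modulo $(z_a^N,z_{a'}^N)$, the element
$y_a-y_{a'}$ is a unit times $z_a-z_{a'}$, and $x_a-x_{a'}$ is a multiple of
$z_a-z_{a'}$ by Lemma \ref{resolve}(3). Moreover $(z_a^N,z_{a'}^N)^\ell=0$,
because $z^n=0$. Hence $y_a-y_{a'}$ divides $(x_a-x_{a'})^\ell$. Thus $f_p$ is a
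multiple of the element $D_{S_i}$ of Lemma \ref{graph}. By that lemma,
$f_ph_{j_i}(y_{S_i})$ is zero if $p\not\subseteq S_i$, and lies in
$\mathfrak T_p$ otherwise. This proves \eqref{gp}.

\emph{Step 4.} Let $J'$ be the set of elements of $J$ killed by all the $g_p$.
By \eqref{gp} we have $\dim J/J'\leq\binom k2\tau n^{k-2}$. For $p=\{a,a'\}$
write $l_p=x_a-x_{a'}$. The product of the $l_p$ kills $J'$ by Lemma
\ref{vander}, so \eqref{subadd} gives
\[
\dim J'\leq\sum_p\dim\Ann(l_p,g_p).
\]
Now $g_p$ is a product of at most $mv+m^2\ell/2$ linear forms, none of them
proportional to $l_p$. Applying \eqref{subadd} on $\Ann(l_p)$, and then Lemma
\ref{count}, we find
$\dim\Ann(l_p,g_p)\leq(mv+m^2\ell/2)b^2n^{k-2}$. Together with \eqref{tau} this
yields
\[
\dim J\leq\binom k2n^{k-2}\Big(\frac n3+2mb^2v+\frac{2b^2m^2n}{N}\Big).
\]
The last term in parentheses is $n/12$. The middle one is
$192\cdot4^6m^{15}$, which is at most $n/12$. The proposition follows.
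\end{proof}

\section{The lower bound}\label{sec-main}

We now combine the results of Sections \ref{sec-red}--\ref{sec-thin}. Call a
series $P$ \emph{basic of size $d\geq1$} if $P=e^{dT}$, or if $P=E_B$ for a
local algebra $B$ of dimension $d$ that is thin, has no tail, and is not mild.

\begin{Lem}\label{decompose}
Let $A$ have dimension $n$. Then
$E_A\succeq(1+T)^{n-u}P_1\cdots P_q$, where the $P_i$ are basic and $u\leq n$ is
the sum of their sizes. If $A$ is not mild, we can take $u\geq1$.
\end{Lem}
\begin{proof}
If $A$ is mild, take $q=0$. For the other algebras we use induction on $n$. If
$A$ is not local, apply the induction hypothesis to its local factors and
multiply. If $A$ is local and has a tail, Lemma \ref{tail} reduces to the
non-local case. If $A$ is local and not thin, use Lemma \ref{notthin},
Proposition \ref{prodineq} and induction. In the remaining case $E_A$ is itself
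basic.
\end{proof}

\begin{Lem}\label{basic}
Put $n_0=(4m)^{15}$. A basic series of size $d$ has the form $e^{dT}-L(T)$, with
\[
0\preceq L\preceq d\,\Big(\frac37T^2+\frac{bn_0}{2}T^3\Big)e^{dT}.
\]
\end{Lem}
\begin{proof}
For $E_B$ we have $L=\sum_{k\geq2}\dim J_k(B)\,T^k/k!$. If $d\geq n_0$,
Proposition \ref{thin} gives $L\preceq\frac14dT^2e^{dT}$. Suppose $d<n_0$. The
coefficient of $T^2$ is at most $3d/7$ by Proposition \ref{two}. For $k\geq3$,
Lemma \ref{count} bounds the coefficient of $T^k$ by
\[
\frac{bd^{k-1}}{2(k-2)!}\leq\frac{bn_0d}{2}\cdot\frac{d^{k-3}}{(k-3)!}.\qedhere
\]
\end{proof}

\begin{Theo}\label{main}
Let $A$ be an algebra of dimension $n$ over any field, and let $m\geq2$. If
$m=2$ or $n\geq(4m)^{18}$, then $\dim A^{(m)}\geq(n)_m$, with equality if and
only if $A$ is mild.
\end{Theo}
\begin{proof}
We may assume that the field is algebraically closed. Equality holds for mild
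algebras, so suppose that $A$ is not mild. For $m=2$ the strict inequality
follows from Proposition \ref{two} and the product formula.

Now let $n\geq(4m)^{18}$, and take $P_i$ and $u\geq1$ as in Lemma
\ref{decompose}. Write $P_i=e^{d_iT}-L_i$. Since
$0\preceq P_i\preceq e^{d_iT}$, replacing the factors one at a time gives
\[
P_1\cdots P_q\succeq e^{uT}-\sum_iL_ie^{(u-d_i)T}
\succeq\Big(1-\frac{3u}{7}T^2-\frac{bn_0u}{2}T^3\Big)e^{uT},
\]
where the second inequality is Lemma \ref{basic}. On the other hand, $(u)_k$
counts the injective maps from a set of size $k$ to one of size $u$. Truncated
inclusion--exclusion gives
\[
(u)_k\leq u^k-\binom k2u^{k-1}+\Big(3\binom k3+3\binom k4\Big)u^{k-2},
\]
which means that
\[
(1+T)^u\preceq\Big(1-\frac u2T^2+\frac u2T^3+\frac{u^2}{8}T^4\Big)e^{uT}.
\]
Write $(1+T)^{n-u}e^{uT}=\sum_kw_kT^k$, with $w_k=0$ for $k<0$. Subtracting the
two estimates and multiplying by $(1+T)^{n-u}$, we obtain
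\[
\frac{\dim A^{(m)}-(n)_m}{m!}\geq
u\Big(\frac1{14}w_{m-2}-\frac{bn_0+1}{2}w_{m-3}-\frac u8w_{m-4}\Big).
\]
We have $\binom nk\leq w_k\leq n^k/k!$, and
$\binom n{m-2}\geq\frac12n^{m-2}/(m-2)!$ because $n\geq m^2$. So
$w_{m-3}\leq2(m/n)w_{m-2}$ and $w_{m-4}\leq2(m/n)^2w_{m-2}$. As $u\leq n$, the
right-hand side is at least
\[
uw_{m-2}\Big(\frac1{14}-\frac{bn_0m}{n}-\frac{m+m^2/4}{n}\Big).
\]
Since $n\geq64m^3n_0$, we have $bn_0m/n\leq1/16$ and $(m+m^2/4)/n<1/112$. So
this quantity is positive.
\end{proof}

The theorem gives a criterion over an arbitrary base.

\begin{Cor}\label{flat}
Let $R$ be a ring and $A$ an $R$-algebra of rank $n$. Let $m\geq2$, and suppose
that $m=2$ or $n\geq(4m)^{18}$. The following are equivalent:
\begin{enumerate}
\item The algebra $A^{(m)}$ is locally free of rank $(n)_m$.
\item The fibre of $A$ at every prime of $R$ is mild.
\item For every $k$, the algebra $A^{(k)}$ is locally free of rank $(n)_k$.
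\end{enumerate}
\end{Cor}
\begin{proof}
Clearly (3) implies (1), and (1) implies (2) by base change and Theorem
\ref{main}. Assume (2). The modules $A^{(k)}$ are finitely presented, so (3) can
be checked after localizing at a prime and making a faithfully flat local
extension. We may thus assume that $R$ is henselian local with algebraically
closed residue field. Then $A$ is a product of finite free $R$-algebras whose
special fibres are local and mild. By Nakayama's lemma each factor has rank $3$
or is of the form $R[x]/(f)$ with $f$ monic. Now apply parts (2) and (3) of
Theorem \ref{known}.
\end{proof}

\section{Examples}\label{sec-ex}

We finish by comparing the bounds with the dimensions computed in
\cite[Tables 1 and 2]{Gio}, where $K$ has characteristic $0$.

\begin{Ex}
The algebra $K[x,y]/(x^2,xy,y^{n-1})$ has $c=1$ in the notation of Proposition
\ref{two}. For $n=4,5,6$ its $2$-closure has dimension $13$, $21$ and $31$. The
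algebra $K[x,y]/(x^3,xy,y^3)$ has $n=5$ and $c=2$, and its $2$-closure has
dimension $22$. In all these cases the bound $n(n-1)+c$ is attained.
\end{Ex}

\begin{Ex}
Let $B=K[x,y]/(x^2,xy,y^3)$, whose closures have dimensions $1,4,13,26,26$, and
let $A=B\times K^{n-4}$. By the product formula
\[
\dim A^{(m)}-(n)_m=\binom m2(n-4)_{m-2}+2\binom m3(n-4)_{m-3}
+2\binom m4(n-4)_{m-4}.
\]
So for fixed $m$ the ratio $\dim A^{(m)}/(n)_m$ can be $1+O(n^{-2})$ for
algebras that are not mild. The strict inequality in Theorem \ref{main}
therefore cannot be improved by a constant factor.
\end{Ex}

\begin{Rem}
We have not optimized the exponent $18$. Improving it would not reach the Galois
closure: the proof of Theorem \ref{main} uses only the first terms of an
inclusion--exclusion, and so needs $m^2$ to be small compared with $n$.
\end{Rem}

\end{document}
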